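# An elementary proof of the Lerasle–Takahashi oracle inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lerasle and Takahashi proved a sharp oracle inequality for estimating the one-point specification probabilities of an arbitrary discrete random field. We give a short, self-contained proof. It consists of three exponential-moment calculations, Markov's inequality and Pythagoras' theorem. It also gives a stronger statement: the required penalty is halved, the constants are explicit, and the remainder in the expected risk drops from $(s\log M)^2/n$ to $(s\log M)/n$.

## 1. The theorem

### Setting

Let $S$ be a countable set of sites, $A$ a finite alphabet, and $P$ any probability measure on $A^S$. Let $X,X_1,\dots,X_n$ be independent with law $P$, and let $\widehat P$ be the empirical measure of $X_1,\dots,X_n$. Fix a site $i$, a set $V_M\subset S$ of $M\ge3$ observed sites, and an integer $s\ge3$. Put
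$$\mathcal V=\{V\subset V_M:\ |V|\le s\},\qquad N=|\mathcal V|\ge 8 .$$

For $Q\in\{P,\widehat P\}$ and $V\in\mathcal V$, let $Q_{i|V}$ be the conditional law under $Q$ of the letter at $i$, given the letters on $V\setminus\{i\}$. It is taken to be uniform when the conditioning event has $Q$-probability zero. The target $P_{i|S}$ is the conditional law of $X(i)$ given all the other letters.

We view these laws as functions of $(a,z)\in A\times A^{S\setminus\{i\}}$, with the norms
$$\|g\|_Q^2=\frac1{|A|}\sum_{a\in A}\int g(a,z)^2\,dQ(z).$$
Given a penalty $\operatorname{pen}:\mathcal V\to\mathbb R$, select
$$\widehat V\in\operatorname*{arg\,min}_{V\in\mathcal V}\Big\{-\|\widehat P_{i|V}\|_{\widehat P}^2+\operatorname{pen}(V)\Big\}.$$
The benchmark is
$$\mathcal O=\min_{V\in\mathcal V}\Big\{\|P_{i|S}-P_{i|V}\|_P^2+\operatorname{pen}(V)\Big\}.$$

### The known result

**Theorem A** (Lerasle and Takahashi [1, Theorem 3.2]). *Suppose $\operatorname{pen}(V)\ge12|A|^{|V|-1}/n$ for all $V\in\mathcal V$. There is a constant $\kappa=\kappa(|A|)$ such that for every $\delta>1$, with probability larger than $1-1/\delta$,*
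$$\|P_{i|S}-\widehat P_{i|\widehat V}\|_P^2\le\Big(1+\frac8{\log\delta}\Big)\mathcal O+\kappa\,\frac{\log^2(N^2\delta)}n .$$

The proof in [1] is the only one I know of. Its core is a variance bound [1, Theorem 3.1], obtained in four steps:

1. Truncate the configurations of small probability.
2. Bound the error of a ratio by the errors of its numerator and denominator, separately for the two norms.
3. Apply a Talagrand-type concentration theorem to the resulting chi-square statistics (Theorem B.8 in the supplement to [1]).
4. Optimize the truncation level.

Two further empirical processes, indexed by pairs of models, are then controlled.

There are related oracle inequalities for selecting a histogram in regression. Sauvé [2] treats deterministic design. Arlot [3] and Arlot and Massart [4] treat random design, with lower bounds on the cell probabilities in their main theorems. Theorem A assumes no such bound.

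### What is proved here

**Theorem 1.** *Suppose $\operatorname{pen}(V)\ge6|A|^{|V|-1}/n$ for all $V\in\mathcal V$. The penalty may depend on the data. For every $x>0$ and $\varepsilon\in(0,1]$, with probability at least $1-4Ne^{-x}$,*
$$\|P_{i|S}-\widehat P_{i|\widehat V}\|_P^2\le(1+\varepsilon)\,\mathcal O+\frac{90\,x}{\varepsilon\,|A|\,n}.$$

**Theorem 1 implies Theorem A.** Take $x=\log(N^2\delta)>4$ and $\varepsilon=1/x\le 8/\log\delta$. The failure probability is at most $4/(N\delta)<1/\delta$. So Theorem A holds with $\kappa=90/|A|$.

The main simplification is in the variance bound. Once we condition on which cell each observation falls in, the estimator is an ordinary sample mean in each cell, and a short induction bounds its error in the empirical norm. The trivial inequality $p\le 2\hat p+(p-2\hat p)_+$ transfers this bound to the true norm, whatever the cell probabilities. This replaces all four steps above. In addition, the two processes indexed by pairs of models are replaced by one scalar average per model.

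Sections 2–4 contain the whole proof and use no result from the references.

## 2. Notation and two identities

Let $Z=X(S\setminus\{i\})$, and let $Y\in\mathbb R^A$ be the standard basis vector indexed by $X(i)$. Define $(Z_k,Y_k)$ from $X_k$ in the same way. On vectors, $|\cdot|$ is the Euclidean norm. Two probability vectors are at distance at most $\sqrt2$.

Write $f$, $f_V$, $\hat f_V$ for $P_{i|S}$, $P_{i|V}$, $\widehat P_{i|V}$, viewed as $\mathbb R^A$-valued functions of $z$. Thus $f(Z)=\mathbb E[Y\mid Z]$. The letters on $V\setminus\{i\}$ partition the values of $z$ into at most $|A|^{|V|}$ *cells*. On each cell, $f_V$ is the conditional mean of $Y$, and $\hat f_V$ is the average of the $Y_k$ observed there, if there are any. Cells of probability zero almost surely contain no observation, and we ignore them.

We multiply all squared norms and penalties by $|A|$, writing
$$\|g\|^2=\mathbb E|g(Z)|^2,\qquad \|g\|_n^2=\frac1n\sum_{k=1}^n|g(Z_k)|^2,\qquad \pi(V)=|A|\operatorname{pen}(V).$$
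The first expectation is over $Z$ only. Define the bias and variance terms, and their empirical versions, by
$$b_V=\|f_V-f\|^2,\qquad \hat b_V=\frac1n\sum_{k=1}^n\Big(|Y_k-f_V(Z_k)|^2-|Y_k-f(Z_k)|^2\Big),$$
$$w_V=\|\hat f_V-f_V\|^2,\qquad \hat w_V=\|\hat f_V-f_V\|_n^2 .$$

Since $f-f_V$ has mean zero on each cell,
$$\|\hat f_V-f\|^2=b_V+w_V. \tag{1}$$
Since the residuals $Y_k-\hat f_V(Z_k)$ sum to zero on each cell, and $|Y_k|=1$,
$$1-\|\hat f_V\|_n^2=\frac1n\sum_k|Y_k-\hat f_V(Z_k)|^2=\frac1n\sum_k|Y_k-f_V(Z_k)|^2-\hat w_V .$$
The right side equals $\hat b_V-\hat w_V$ plus a term that does not depend on $V$. Hence
$$\widehat V\ \text{ minimizes }\ \hat b_V-\hat w_V+\pi(V). \tag{2}$$

## 3. The variance bound

We use Hoeffding's lemma [5]: if $\zeta$ is centered and takes values in an interval of length $\ell$, then $\mathbb Ee^\zeta\le e^{\ell^2/8}$. (The function $\lambda\mapsto\log\mathbb Ee^{\lambda\zeta}$ and its derivative vanish at $0$. Its second derivative is the variance of $\zeta$ under a tilted law, so it is at most $\ell^2/4$.)

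**Lemma 2.** *Let $\xi,\xi_1,\dots,\xi_m$ be i.i.d. random standard basis vectors of $\mathbb R^A$ with mean $\mu$, where $m\ge1$. Put $W_k=\sum_{j\le k}(\xi_j-\mu)$. Then*
$$\mathbb E\exp\frac{|W_m|^2}{3m}\le\frac32 .$$

*Proof.* Fix $u\in\mathbb R^A$ and $0<t<1$. Since $|\xi|=1$,
$$|u+\xi-\mu|^2=|u|^2+1-|\mu|^2+2\langle u-\mu,\xi-\mu\rangle .$$
The inner product is centered and ranges over an interval of length at most $\sqrt2\,|u-\mu|$. By Hoeffding's lemma, and then the convexity inequality $|u-\mu|^2\le |u|^2/(1-t)+|\mu|^2/t$,
$$\log\mathbb E\,e^{t|u+\xi-\mu|^2}\le t\big(|u|^2+1-|\mu|^2\big)+t^2|u-\mu|^2\le t+\frac t{1-t}|u|^2 .$$
Apply this conditionally on $u=W_{k-1}$, with $t=1/(2m+k)$:
$$\mathbb E\exp\frac{|W_k|^2}{2m+k}\le e^{1/(2m+k)}\;\mathbb E\exp\frac{|W_{k-1}|^2}{2m+k-1}.$$
Now iterate, using $W_0=0$ and $\sum_{k=1}^m\frac1{2m+k}\le\log\frac32$. ∎

**Proposition 3.** *For each $V\in\mathcal V$ and $x>0$, with probability at least $1-2e^{-x}$,*
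$$w_V+\hat w_V\le\frac{6|A|^{|V|}+12x}n .$$

*Proof.* Let $D\le|A|^{|V|}$ be the number of cells. For a cell or a union of cells $C$, put $p_C=\mathbb P(Z\in C)$ and $n_C=\#\{k:Z_k\in C\}$. For a cell $C$, let $d_C\le2$ be the value of $|\hat f_V-f_V|^2$ on $C$. With sums running over cells, set
$$T=n\hat w_V=\sum_Cn_Cd_C,\qquad R=\sum_C(np_C-2n_C)_+ .$$
Since $np_C\le2n_C+(np_C-2n_C)_+$, we have $nw_V=\sum_Cnp_Cd_C\le2T+2R$. Therefore
$$n(w_V+\hat w_V)\le3T+2R. \tag{3}$$

*The term $T$.* Condition on which cell contains each $Z_k$, and on nothing else. The $Y_k$ are then independent, and those in a cell $C$ are i.i.d. with mean equal to the value of $f_V$ on $C$. Lemma 2, applied with $m=n_C$ in each occupied cell, gives
$$\mathbb E\,e^{T/3}\le(3/2)^D .$$

*The term $R$.* We have $R=\max_B(np_B-2n_B)$, where $B$ runs over the $2^D$ unions of cells. Each $n_B$ is binomial, and $\log2<3/4$. Hence
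$$\mathbb E\,2^R\le\sum_B2^{np_B}\,\mathbb E\,4^{-n_B}=\sum_B2^{np_B}\Big(1-\frac34p_B\Big)^n\le2^D .$$

By Markov's inequality, with probability at least $1-2e^{-x}$,
$$T\le3D\log\tfrac32+3x\le\tfrac43D+3x
\qquad\text{and}\qquad
R\le D+\frac x{\log2}\le D+\tfrac32x .$$
Insert these bounds in (3). ∎

## 4. Proof of Theorem 1

To compare $\hat b_V$ with $b_V$ we use a standard form of Bernstein's inequality.

**Lemma 4.** *Let $c,x>0$, and let $U$ have mean $b$, with $|U|\le c$ and $\mathbb EU^2\le cb$. Let $\overline U$ be the average of $n$ independent copies of $U$. With probability at least $1-2e^{-x}$,*
$$|\overline U-b|\le\eta b+\frac{cx}{\eta n}\qquad\text{for all }\eta\in(0,1].$$

*Proof.* It suffices to treat the deterministic $\eta$ that minimizes the right side. Let $t=\pm\eta/c$. Since $e^y\le1+y+y^2$ for $|y|\le1$, we have $\mathbb Ee^{tU}\le\exp(tb+\eta^2b/c)$. So $\mathbb Ee^{tn(\overline U-b)}\le e^{n\eta^2b/c}$. Apply Markov's inequality for each sign of $t$. ∎

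Apply the lemma to
$$U=|Y-f_V(Z)|^2-|Y-f(Z)|^2=\big\langle f(Z)-f_V(Z),\ 2Y-f(Z)-f_V(Z)\big\rangle .$$
Here $\overline U=\hat b_V$, and $\mathbb EU=b_V$ because $\mathbb E[Y\mid Z]=f(Z)$. The first expression gives $|U|\le2$. The second gives $\mathbb EU^2\le8b_V$, since $|2Y-f(Z)-f_V(Z)|\le2\sqrt2$. So we may take $c=8$.

Take a union bound over $V$ and use (2). Whatever the penalty, with probability at least $1-2Ne^{-x}$, for all $V\in\mathcal V$ and $\eta\in(0,1]$,
$$(1-\eta)b_{\widehat V}+\pi(\widehat V)-\hat w_{\widehat V}\le(1+\eta)b_V+\pi(V)-\hat w_V+\frac{16x}{\eta n}. \tag{4}$$

The hypothesis of the theorem says that $\pi(V)\ge6|A|^{|V|}/n$. So by Proposition 3 and a union bound, with probability at least $1-2Ne^{-x}$,
$$\pi(\widehat V)-\hat w_{\widehat V}\ge w_{\widehat V}-\frac{12x}n .$$
Insert this in (4), discard $-\hat w_V\le0$, and use (1). With probability at least $1-4Ne^{-x}$,
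$$(1-\eta)\|\hat f_{\widehat V}-f\|^2\le(1+\eta)\min_{V\in\mathcal V}\{b_V+\pi(V)\}+\Big(\frac{16}\eta+12\Big)\frac xn .$$

Choose $\eta=\varepsilon/(2+\varepsilon)$. Then
$$\frac{1+\eta}{1-\eta}=1+\varepsilon,\qquad \frac{16/\eta+12}{1-\eta}=\Big(1+\frac\varepsilon2\Big)\Big(\frac{32}\varepsilon+28\Big)\le\frac{90}\varepsilon .$$
Dividing by $(1-\eta)|A|$ proves Theorem 1, and with it Theorem A. ∎

## 5. Further consequences

Nothing in this section is needed for Theorem A. We record the bound in expectation, and show that the variance and slope-heuristic theorems of [1] follow from the same estimates. Let $\delta>1$ and $L=\log(N^2\delta)>4$.

**Expected risk.** For a deterministic penalty as in Theorem 1, integrating the tail bound gives
$$\mathbb E\|P_{i|S}-\widehat P_{i|\widehat V}\|_P^2\le(1+\varepsilon)\,\mathcal O+\frac{90\,(1+\log(4N))}{\varepsilon\,|A|\,n}.$$
Since $N\le(M+1)^s$, the remainder is $O((s\log M)/n)$ for fixed $\varepsilon$. The corresponding remainder in [1] is of order $(s\log M)^2/n$.

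**The variance theorem.** By Proposition 3, for each $V$, with probability at least $1-1/\delta$,
$$\|\widehat P_{i|V}-P_{i|V}\|_P^2+\|\widehat P_{i|V}-P_{i|V}\|_{\widehat P}^2\le\frac6{|A|\,n}\Big(|A|^{|V|}+2\log(2\delta)\Big).$$
This implies [1, Theorem 3.1] and removes its $\log^2(2\delta)$ term.

**Minimal penalty.** Let $r>0$. Suppose that, with probability at least $1-\alpha$, we have $0\le\pi(V)\le(1-r)\hat w_V$ for all $V$. Take $\eta=1$ and $x=L$ in (4). With probability at least $1-\alpha-1/\delta$,
$$\hat w_{\widehat V}\ge\max_{V\in\mathcal V}\{r\hat w_V-2b_V\}-\frac{16L}n .$$
Since $16L\le\frac{17}3L^2$, dividing by $|A|$ gives [1, Theorem 5.1].

**Optimal penalty.** Let $0<r_1\le r_2$, $\theta\in(0,1]$ and $y=\log(nN\delta)$. Make two assumptions:

- With probability at least $1-\alpha$, we have $(1+r_1)\hat w_V\le\pi(V)\le(1+r_2)\hat w_V$ for all $V$.
- Every configuration on every $V\in\mathcal V$ has probability either zero or at least $y/(\theta^2n)$.

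The second property passes to the cells, so each $V$ has at most $n$ cells of positive probability. Apply Lemma 4 to the indicator of each of them, with $c=1$, $x=y$ and $\eta=\theta$. With probability at least $1-2/\delta$, they all satisfy $|n_C/n-p_C|\le2\theta p_C$. On that event, $|\hat w_V-w_V|\le2\theta w_V$ for all $V$.

Combine this with (1), and with (4) for $x=L$. With probability at least $1-\alpha-3/\delta$, for all $V\in\mathcal V$ and $\eta\in(0,1]$,
$$\frac{\min\{1-\eta,\ r_1(1-2\theta)\}}{\max\{1+\eta,\ r_2(1+2\theta)\}}\;\|\hat f_{\widehat V}-f\|^2\le\|\hat f_V-f\|^2+\frac{16L}{\eta n}.$$
For $\eta>1$ the inequality is trivial. Since $16L\le6L^2$, dividing by $|A|$ gives [1, Theorem 5.2], with its absolute constant equal to $2$.

## 6. Sources of the ideas

The scheme of Section 4 is the usual one for penalized least squares [6]. The decomposition into $b_V$, $w_V$ and $\hat w_V$, and its use for the slope heuristic, are as in [1, 4]. Working cell by cell, conditionally on the cell labels, is standard for regression histograms [2, 3].

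Writing a sum of positive parts as a maximum over subsets is the device behind the Bretagnolle–Huber–Carol inequality [7, Proposition A.6.6]. The potential in Lemma 2 has the form of Robbins' normal-mixture martingale [8]. Agrawal's bound for the empirical relative entropy [9], combined with Pinsker's inequality, gives Lemma 2 with $(3/2)^{|A|-1}$ in place of $3/2$. The direct induction avoids this dependence on the alphabet.

The contribution here is the elementary proof of Proposition 3, with no condition on the cell probabilities, and the resulting short proof and strengthening of Theorem A.
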